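\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Fq{{\mathbb F}_q}
\def\EE{{\mathbb E}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Permanents of Symmetric Matrices over Finite Fields]{The Permanent of a Random Symmetric Matrix over a Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the values of the permanent on the space of symmetric $n\times n$ matrices over a fixed finite field of odd order. We prove that they become equidistributed as $n$ grows, even if the diagonal is prescribed. The limiting distribution of the permanental rank is determined as well.
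\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\Fq$. Evaluating a polynomial on a set of matrices over $\Fq$ produces a word, and the Hamming weight of this word counts the matrices at which the polynomial is nonzero. For sets and polynomials built from determinants, such counts can often be made exactly. MacWilliams \cite{MacW} enumerated symmetric matrices by rank, and her formula shows that the proportion of nonsingular ones tends to $\prod_{i\ge1}(1-q^{1-2i})$. The weights of codes from determinantal varieties were found for generic matrices in \cite{BG}, for skew-symmetric matrices in \cite{BS} and for symmetric matrices in \cite{BJS}. The method of Beelen and Singh \cite{BS} is to delete a row together with the matching column. The sizes of the fibers of this map are governed by the rank of the smaller matrix and by linear conditions on the deleted column, and this leads to a recursion for the weights.

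Much less is known for the permanent, which for odd $q$ is not invariant under row reduction. On the space of all $n\times n$ matrices, $n\ge3$, it has fewer zeros than the determinant \cite{DGKO,BuG}. Ghasemi, Gross and Kopparty \cite{GGK} conjectured that its values are asymptotically equidistributed; the earlier history of this question, going back to Kopparty and Scheinerman for $q=3$, is described in \cite{HKS}. Hunter, Kwan and Sauermann \cite{HKS} showed that the proportion of zeros is $1/q+O(q^{-3})$. The conjecture was then proved by Sun, Yang and Zeng \cite{SYZ}, with an error term $O((\log n)/n)$. In all these works the entries are independent, so that the permanent is a linear function of each of $n$ independent rows.

This linearity is lost for symmetric matrices. The permanent is then quadratic in each row, and a nonzero quadratic form over $\Fq$ may be far from equidistributed. Passing to an off-diagonal block does not help: the permanent of $\left(\begin{smallmatrix}0&X\\X^T&0\end{smallmatrix}\right)$ is $\per(X)^2$, which is always a square. Over the real numbers, Kwan and Sauermann \cite{KS} extended the theorem of Tao and Vu \cite{TV} on permanents of sign matrices to the symmetric case. Over a finite field the limiting distribution in the symmetric case has, to our knowledge, remained open for every odd $q$. We determine it in this article. If $q$ is odd and $A_n$ is a uniformly random symmetric $n\times n$ matrix over $\Fq$, then
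\[
\lim_{n\to\infty}\Pr[\per A_n=\alpha]=\frac1q\qquad\text{for every }\alpha\in\Fq .
\]
Theorem \ref{thm:main} gives the same conclusion for any prescribed diagonal, and jointly for any fixed collection of subpermanents obtained by deleting rows and columns.

As in \cite{BS}, we count in the fibers of the map that deletes a row and the matching column. The part played there by the rank of the smaller matrix is played here by the rank of its matrix of permanental cofactors. The resulting recursion is a random walk with a drift, of the kind used by Costello, Tao and Vu \cite{CTV} for the corank of a symmetric matrix. It does not close by itself, because the cofactor matrix might have small nonzero rank. Our main task is to bound the probability of small rank by character sums of the same type as the one we started with. A comparison of the two estimates then forces all these sums to tend to zero. As in \cite{HKS}, the permanent is distinguished from the determinant by the fact that its second cofactors are symmetric and vanish on the diagonal. Our argument is qualitative and gives no useful rate of convergence.

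\section{Preliminaries: Subpermanents and Multilinear Forms}

Throughout, $q$ is a power of an odd prime $p$, and $\chi$ is a fixed nontrivial additive character of $\Fq$. All vector spaces are finite-dimensional over $\Fq$. For a finite set $N$, consider the commutative algebra
\[
R_N:=\Fq[x_i,y_i : i\in N]/(x_i^2,\,y_i^2 : i\in N).
\]
The monomials $x_Iy_J:=\prod_{i\in I}x_i\prod_{j\in J}y_j$ with $I,J\subseteq N$ form a basis. We say that $f\in R_N$ \emph{avoids} $x_l$ if it is a linear combination of monomials $x_Iy_J$ with $l\notin I$. We write $f\mapsto f^*$ for the automorphism interchanging $x_i$ and $y_i$ for all $i$. For $v\in\Fq^N$ put $x(v):=\sum v_ix_i$ and $y(v):=\sum v_iy_i$. In characteristic $p$ we have
\begin{equation}\label{eq:frob}
x(v)^p=y(v)^p=0.
\end{equation}
The unit vectors of $\Fq^N$ are denoted by $e_l$. If $N\subseteq N'$, we regard $R_N$ as a subalgebra of $R_{N'}$ and $\Fq^N$ as a subspace of $\Fq^{N'}$.

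Let $B$ be a symmetric matrix with rows and columns indexed by $N$, and let $b_l\in\Fq^N$ be its row with index $l$. Write $B^{I,J}$ for the matrix left after deleting the rows in $I$ and the columns in $J$. We collect all subpermanents of $B$ in the linear map $T_B:R_N\to\Fq$ given by
\[
T_B(x_Iy_J):=\begin{cases}\per B^{I,J}&\text{if }|I|=|J|,\\ 0&\text{otherwise.}\end{cases}
\]
The empty matrix has permanent $1$. Thus $T_B(1)=\per B$, and the symmetry of $B$ gives $T_B(f^*)=T_B(f)$.

\begin{lemma}\label{lem:expand}
Let $f\in R_N$. If $f$ avoids $x_l$, then
\begin{equation}\label{eq:laplace}
T_B(x_l\,y(b_l)f)=T_B(f).
\end{equation}
Further, let $B'=\left(\begin{smallmatrix}B&r\\ r^T&a\end{smallmatrix}\right)$, where the new row and column have index $j\notin N$. Then for every $f\in R_N$,
\begin{align}
T_{B'}(f)&=a\,T_B(f)+T_B(x(r)y(r)f),\label{eq:b0}\\
T_{B'}(x_jf)&=T_B(x(r)f),\label{eq:b1}\\
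T_{B'}(x_jy_jf)&=T_B(f).\label{eq:b2}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $f$ is a monomial. Equation \eqref{eq:laplace} is the expansion of a permanent along row $l$. Expanding along row $j$ and column $j$ gives \eqref{eq:b0}, and expanding along column $j$ gives \eqref{eq:b1}. Equation \eqref{eq:b2} holds by definition.
\end{proof}

The rank of a quadratic form $Q$ on a space $V$ is the rank of the associated symmetric bilinear form. It is subadditive, and it drops by at most $2d$ on restriction to a subspace of codimension $d$. If $\ell$ is an affine function on $V$, the usual estimate for Gauss sums reads
\begin{equation}\label{eq:gauss}
\bigl|\EE_{v\in V}\,\chi(Q(v)+\ell(v))\bigr|\le q^{-\rank(Q)/2}.
\end{equation}
If $Q\neq0$, then $Q+\ell$ vanishes on a proportion at most $2/q$ of $V$.

Suppose that $Y$ is a trilinear form on $V$ which is symmetric in its first two arguments, and put $Z(u,v,w):=Y(u,v,w)+Y(w,v,u)$. Then $Y$ can be recovered from $Z$, since
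\begin{equation}\label{eq:recover}
2Y(u,v,w)=Z(u,v,w)+Z(v,u,w)-Z(u,w,v).
\end{equation}

Now let $Y:V^d\to\Fq$ be any multilinear form with $d\ge2$. Its \emph{partition rank} is the least $r$ such that $Y$ is a sum of $r$ products of two multilinear forms, where in each product the factors depend on complementary nonempty sets of arguments. The average of $\chi(Y)$ over $V^d$ is denoted by $\bias(Y)$. For a bilinear form it equals $q^{-\rank Y}$. We use the following known result. For the first part see \cite{Lovett}. The second is due to Bhowmick and Lovett \cite{BL}, and polynomial bounds were obtained by Janzer \cite{Janzer} and Mili\'cevi\'c \cite{Mil}.

\begin{theorem}\label{thm:prank}
Let $Y:V^d\to\Fq$ be multilinear, where $d\ge2$.
\begin{enumerate}
\item If $Y$ has partition rank at most $r$, then $\bias(Y)\ge q^{-r}$.
\item If $\bias(Y)\ge\delta>0$, then the partition rank of $Y$ is at most a constant depending only on $d$, $q$ and $\delta$.
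\end{enumerate}
\end{theorem}

We also need a multilinear analogue of Neumann's theorem \cite{Neumann} on groups with conjugacy classes of bounded size.

\begin{lemma}\label{lem:span}
Let $\mu:V^d\to M$ be a multilinear map. Suppose that every linear map obtained by fixing $d-1$ of its arguments has rank at most $r$. Then the values of $\mu$ span a space of dimension at most a constant $c(d,r)$.
\end{lemma}

\begin{proof}
We use induction on $d$, starting with $c(1,r)=r$. Put $r':=c(d-1,r)$ and write the map as $\mu(\xi,w)$ with $\xi\in V^{d-1}$ and $w\in V$. For each $w$, the set $\mu(V^{d-1},w)$ spans a space of dimension at most $r'$. Let $M_0:=0$. As long as possible, choose $\xi_i$ and $w_i$ with $\mu(\xi_i,w_i)\notin M_{i-1}$, and let $M_i$ be the span of $M_{i-1}$, $\mu(\xi_i,V)$ and $\mu(V^{d-1},w_i)$. Then $\dim M_i\le i(r+r')$.

Suppose that $n$ choices have been made. We can select $\alpha_n,\dots,\alpha_1\in\{0,1\}$, in this order, such that $\mu(\xi_i,\sum_{j\ge i}\alpha_jw_j)\notin M_{i-1}$ for every $i$. Put $w:=\sum_j\alpha_jw_j$. As $\mu(\xi_i,w_j)\in M_{i-1}$ for $j<i$, we get $\mu(\xi_i,w)\in M_i\setminus M_{i-1}$. These $n$ vectors are linearly independent, so $n\le r'$. Hence we may take $c(d,r)=r'(r+r')$.
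\end{proof}

\section{The Distribution of the Permanent on Symmetric Matrices}

Our recursion will replace the permanent by linear combinations of subpermanents, and it will confine the new columns to affine subspaces. We therefore allow both from the start. A \emph{triple} $(B,\varphi,V)$ consists of a symmetric matrix $B$ indexed by a finite set $N$, an element $\varphi\in R_N$ with $\varphi^*=\varphi$, and a subspace $V\subseteq\Fq^N$. A \emph{$V$-product of degree $k$} is an element
\[
f=x(v_1)\cdots x(v_k)\,y(w_1)\cdots y(w_k),\qquad v_i,w_i\in V.
\]
The \emph{defect} $\kappa$ of the triple is the least degree of a $V$-product $f$ with $T_B(\varphi f)\ne0$, or $\infty$ if there is none. To each $V$-product $f$ we attach the quadratic form
\[
Q^f(v):=T_B(\varphi f\,x(v)y(v)),\qquad v\in V.
\]
We call $Q:=Q^1$ the \emph{form of the triple}. The bilinear form $T_B(\varphi\, x(v)y(w))$ is symmetric, so it is the one associated to $Q$. For $\varphi=1$ and $V=\Fq^N$, its matrix is the matrix of permanental cofactors of $B$.

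A set $P\subseteq N$ is called \emph{free} if, for every $l\in P$, the element $\varphi$ avoids $x_l$ and both $e_l$ and $b_l$ lie in $V$. For such $l$, equation \eqref{eq:laplace} gives $T_B(\varphi\,x(e_l)y(b_l))=T_B(\varphi)$. Consequently, for a triple with a nonempty free set,
\begin{equation}\label{eq:Qzero}
Q=0\iff\kappa\ge2.
\end{equation}

Given $a\in\Fq$ and $c\in\Fq^N$, we \emph{border} the triple as follows. Choose $r$ uniformly in $c+V$, form $B'$ as in Lemma \ref{lem:expand}, and pass to the triple $(B',\varphi,V\oplus\langle e_j\rangle)$. Thus $B'$ runs through an affine subspace of the fiber over $B$ of the map deleting row and column $j$. A free set remains free, since row $l$ of $B'$ is $b_l+r_le_j$. We begin by counting within one fiber.

\begin{theorem}\label{thm:fiber}
Let $(B,\varphi,V)$ have form $Q$ and finite defect $\kappa$. Let $Q'$ and $\kappa'$ be the form and defect after bordering. Then $\kappa'\le\kappa+1$, and the following hold.
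\begin{enumerate}
\item $|\EE\,\chi(T_{B'}(\varphi))|\le q^{-\rank(Q)/2}$.
\item $\Pr[Q'=0]\le q^{-\rank Q}$.
\item If $\kappa\ge1$, then $\Pr[\kappa'<\kappa]\ge1-2/q$.
\item If $\kappa\ge1$, then $\Pr[\kappa'>\kappa]\le q^{-\lceil\kappa/(p-1)\rceil}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The inequality $\kappa'\le\kappa+1$ follows from \eqref{eq:b2}. Write $r=c+v$ with $v$ uniform in $V$.

(1) By \eqref{eq:b0}, $T_{B'}(\varphi)$ is the sum of $Q(v)$ and an affine function of $v$. Now apply \eqref{eq:gauss}.

(2) If $Q'=0$, then \eqref{eq:b1} gives $T_B(\varphi\,x(c+v)y(w))=0$ for all $w\in V$. This is an inhomogeneous linear system in $v$ whose linear part has rank $\rank Q$.

(3) We claim that $Q^f\ne0$ for some $V$-product $f$ of degree $\kappa-1$. For $\kappa=1$ take $f=1$. For $\kappa\ge2$ there is a product $g$ of $\kappa-2$ factors $x(v_i)$ and $\kappa-1$ factors $y(w_i)$, with $v_i,w_i\in V$, for which the trilinear form $Y(u,u',w):=T_B(\varphi g\,x(u)x(u')y(w))$ is nonzero on $V$. By \eqref{eq:recover}, the symmetric bilinear form $Z(\cdot,u',\cdot)$ is nonzero for some $u'$. Then $f:=g\,x(u')$ proves the claim. By \eqref{eq:b0}, $T_{B'}(\varphi f)$ is the sum of $Q^f(v)$ and an affine function of $v$. It is therefore nonzero with probability at least $1-2/q$.

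(4) Let $g$ range over the products of $\kappa-1$ factors $x(v_i)$ and $\kappa$ factors $y(w_i)$ with $v_i,w_i\in V$. Put
\[
K:=\{u\in V : T_B(\varphi\,x(u)g)=0\text{ for all such }g\}.
\]
If $\kappa'>\kappa$, then \eqref{eq:b1} gives $T_B(\varphi\,x(c+v)g)=0$ for all such $g$. The solutions $v$, if any, form a coset of $K$. Let $u_1,\dots,u_d$ be a basis of a complement of $K$ in $V$. By multilinearity, there is a $V$-product $f$ of degree $\kappa$ with $T_B(\varphi f)\ne0$ whose $x$-part is a monomial in $x(u_1),\dots,x(u_d)$. Equation \eqref{eq:frob} then yields $\kappa\le d(p-1)$, as required.
\end{proof}

A \emph{process of length $s$} consists of a triple $(B,\varphi,V)$ and $s$ successive borderings, with prescribed $a_1,\dots,a_s\in\Fq$ and $c_1,\dots,c_s\in\Fq^N$. Explicitly, the part of the $t$-th new column indexed by $N$ is uniform in $c_t+V$, the entries joining two distinct new indices are uniform in $\Fq$, and all these choices are independent. We write $B_t$, $Q_t$ and $\kappa_t$ for the matrix, form and defect after $t$ borderings. The \emph{bias} of the process is $|\EE\,\chi(T_{B_s}(\varphi))|$.

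To sum the estimates over the fibers, put $\vartheta:=59/60$ and
\[
\omega(\kappa):=\begin{cases}0&\text{if }\kappa\le1,\\ (5/4)^{\kappa-2}&\text{if }\kappa\ge2.\end{cases}
\]

\begin{corollary}\label{cor:recursion}
Consider a process of length $s$ with $\kappa_0\le k$, and let $\eta_t:=\Pr[\kappa_t\le1,\ \kappa_{t+1}\ge2]$. Then
\[
\EE\,\omega(\kappa_s)\le\vartheta^s\omega(k)+\sum_{i=1}^s\vartheta^{i-1}\eta_{s-i}\le\omega(k)+60.
\]
\end{corollary}

\begin{proof}
Condition on the first $t$ borderings and apply Theorem \ref{thm:fiber}. If $\kappa_t\ge3$, the defect decreases with probability at least $1/3$. It increases with probability at most $1/5$, since the bound in (4) is at most $1/9$ for $q=3$ and at most $1/q$ in general. Hence the conditional expectation of $\omega(\kappa_{t+1})$ is at most
\[
\Bigl(1+\frac14\cdot\frac15-\frac15\cdot\frac13\Bigr)\omega(\kappa_t)=\vartheta\,\omega(\kappa_t).
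\]
If $\kappa_t=2$, it is at most $1+\frac14\cdot\frac13-\frac13<\vartheta$. If $\kappa_t\le1$, then $\omega(\kappa_{t+1})$ is the indicator of the event $\kappa_{t+1}\ge2$. Altogether $\EE\,\omega(\kappa_{t+1})\le\vartheta\,\EE\,\omega(\kappa_t)+\eta_t$, and the corollary follows by iteration.
\end{proof}

By part (2) of Theorem \ref{thm:fiber}, the terms $\eta_t$ are controlled by the probability that $Q_t$ has small nonzero rank. The next theorem is our tool for estimating it. It involves no randomness, and it is the place where the permanent behaves differently from the determinant.

\begin{theorem}\label{thm:manyforms}
For all $k$, $L$ and $H$ there is an integer $m$ with the following property. If a triple $(B,\varphi,V)$ has defect at most $k$ and a free set of size at least $m$, then there are $V$-products $f_1,\dots,f_L$ of degree at most $k+p$ such that every nontrivial linear combination of $Q^{f_1},\dots,Q^{f_L}$ has rank greater than $H$.
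\end{theorem}

\begin{proof}
Let $P$ be the free set. Choose a $V$-product $g$ of degree at most $k$ with $T_B(\varphi g)\ne0$. The space $V$ is spanned by the $e_l$ with $l\in P$ together with the vectors of $V$ that vanish on $P$. By multilinearity we may assume that every vector occurring in $g$ is of one of these two kinds. After removing at most $k$ elements from $P$, the element $\varphi g$ avoids $x_l$ for all $l\in P$. Put $\tau(f):=T_B(\varphi gf)$. Then $\tau(1)\ne0$, and \eqref{eq:laplace} gives
\begin{equation}\label{eq:tau}
\tau(x_l\,y(b_l)f)=\tau(f)\qquad\text{if $l\in P$ and $f$ avoids $x_l$.}
\end{equation}

Assume that the conclusion fails. Among the forms $Q^{gf}$, with $f$ a $V$-product of degree at most $p$, take a maximal family all of whose nontrivial combinations have rank greater than $H$. Its span $\mathcal C$ has dimension less than $L$. By maximality,
\begin{equation}\label{eq:tame}
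\text{each such $Q^{gf}$ differs from a member of $\mathcal C$ by a form of rank at most $H$.}
\end{equation}
In the rest of the proof, \emph{bounded} means bounded in terms of $q$, $L$ and $H$ only. We show in four steps that $|P|$ is bounded, which proves the theorem.

\begin{step}
Let $f$ be a $V$-product of degree at most $p-1$, and define on $V^4$ the multilinear form
\[
U(v,v',w,w'):=\tau\bigl(f\,x(v)x(v')y(w)y(w')\bigr).
\]
We claim that there are bilinear forms $D_\alpha,E_\alpha,F_\beta,G_\beta$, bounded in number, such that
\begin{equation}\label{eq:U}
\begin{split}
U(v,v',w,w')={}&\sum_\alpha D_\alpha(v,v')E_\alpha(w,w')\\
&+\sum_\beta\bigl(F_\beta(v,w)G_\beta(v',w')+F_\beta(v',w)G_\beta(v,w')\bigr).
\end{split}
\end{equation}

Fix $w'$, put $Y:=U(\cdot,\cdot,\cdot,w')$, and define $Z$ as in \eqref{eq:recover}. For each $v'$, the form $Z(\cdot,v',\cdot)$ is twice the bilinear form associated to $Q^{gfx(v')y(w')}$. By \eqref{eq:tame}, a proportion at least $q^{-L}$ of the vectors $v'$ lead to the same member of $\mathcal C$. Subtracting one of these vectors from the others, we see that $Z(\cdot,v',\cdot)$ has rank at most $2H$ for a proportion at least $q^{-L}$ of all $v'$. Thus $\bias(Z)\ge q^{-L-2H}$. By Theorem \ref{thm:prank} and \eqref{eq:recover}, both $Z$ and $Y$ have bounded partition rank. The same argument applies with the roles of $x$ and $y$ interchanged. Hence fixing any one argument of $U$ gives a trilinear form of bounded partition rank.

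By the first part of Theorem \ref{thm:prank}, the biases of these trilinear forms are bounded away from zero. Averaging, the same holds for $\bias(U)$. By the second part, $U$ has bounded partition rank. So $U$ is a sum of boundedly many terms, each a product of two bilinear forms or a product $\lambda\cdot Y'$ of a linear and a trilinear form. After regrouping, the forms $\lambda$ that occur in any given argument are linearly independent. Given one term $\lambda\cdot Y'$, substitute for that argument a vector on which $\lambda$ is $1$ and the other linear forms in that argument vanish. This term becomes $Y'$, and every other term becomes a form of partition rank at most one. Therefore $Y'$ has bounded partition rank. A product of two linear forms in different arguments is bilinear, so $U$ is a sum of boundedly many products of two bilinear forms. Finally, $U$ is symmetric in $v$ and $v'$, and averaging over their interchange gives \eqref{eq:U}.
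\end{step}

\begin{step}
Let $I\subseteq P$ have $i\le p-1$ elements, and let $f=x_I\,y(w_1)\cdots y(w_i)$ with $w_1,\dots,w_i\in V$. We claim that the linear forms
\[
\lambda_l(w):=\tau(f\,x_l\,y(w)),\qquad l\in P\setminus I,
\]
on $V$ span a space of bounded dimension.

Take the decomposition \eqref{eq:U} for this $f$, and put $E^{(l)}:=\sum_\alpha D_\alpha(e_l,e_l)E_\alpha$. Since $x_l^2=0$, we have $U(e_l,e_l,w,w')=0$, that is,
\begin{equation}\label{eq:diag}
E^{(l)}(w,w')=-2\sum_\beta F_\beta(e_l,w)G_\beta(e_l,w').
\end{equation}
In particular $E^{(l)}$ has bounded rank. Divide $P\setminus I$ into boundedly many classes according to the values of all $D_\alpha(e_l,e_l)$ and all $G_\beta(e_l,b_l)$. Fix an element $j$ of one class, and let $l\ne j$ belong to the same class. Then $E^{(l)}=E^{(j)}$ and $G_\beta(e_j,b_j)=G_\beta(e_l,b_l)$. By \eqref{eq:tau} we have $\lambda_l(w)=U(e_l,e_j,w,b_j)$. Expanding this by \eqref{eq:U}, and using \eqref{eq:diag} with $w'=b_l$, we obtain
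\[
\lambda_l(w)=\sum_\alpha D_\alpha(e_l,e_j)E_\alpha(w,b_j)-\tfrac12E^{(j)}(w,b_l)+\sum_\beta G_\beta(e_l,b_j)F_\beta(e_j,w).
\]
Thus $\lambda_l$ lies in the span of the forms $E_\alpha(\cdot,b_j)$, the forms $F_\beta(e_j,\cdot)$ and the space $E^{(j)}(\cdot,V)$. This span has bounded dimension and does not depend on $l$. Adding $\lambda_j$ and summing over the classes proves the claim.
\end{step}

\begin{step}
For $I$ and $i$ as in Step 2 and $l\in P\setminus I$, define on $V^{i+1}$ the symmetric multilinear form
\[
\Phi_{I,l}(w_1,\dots,w_{i+1}):=\tau\bigl(x_Ix_l\,y(w_1)\cdots y(w_{i+1})\bigr).
\]
For fixed $I$, these forms are the coordinates of a multilinear map $V^{i+1}\to\Fq^{P\setminus I}$. By Step 2, fixing all but one of its arguments gives a linear map of bounded rank. By Lemma \ref{lem:span}, its values span a space of bounded dimension, and hence so do its coordinates. As $\Fq$ is finite, there is a bounded number $K$ such that, for every $I$, at most $K$ distinct forms occur among the $\Phi_{I,l}$.
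\end{step}

\begin{step}
Put $I_0:=\emptyset$ and $P_0:=P$. For $i=0,\dots,p-1$, choose a subset of $P_i$ with at least $|P_i|/K$ elements on which $l\mapsto\Phi_{I_i,l}$ is constant. Add one element of this subset to $I_i$ to obtain $I_{i+1}$, and let $P_{i+1}$ consist of its other elements. If $|P|$ exceeds a bound depending on $K$ and $p$, all these choices can be made and $P_p$ contains an element $j$. Then the construction and \eqref{eq:tau} give, for $0\le i\le p-1$,
\[
\tau\bigl(x_{I_{i+1}}\,y(b_j)^{i+1}\bigr)=\tau\bigl(x_{I_i}x_j\,y(b_j)^{i+1}\bigr)=\tau\bigl(x_{I_i}\,y(b_j)^{i}\bigr).
\]
It follows that $\tau(x_{I_p}\,y(b_j)^p)=\tau(1)\ne0$, which contradicts \eqref{eq:frob}.
\end{step}
Hence $|P|$ is bounded, as we wanted to show.
\end{proof}

We now measure how large the bias of a process can be. Let $\Gamma(k,s,m)$ be the supremum of the biases of all processes of length $s$ whose initial triple has defect at most $k$ and a free set of size at least $m$. It lies in $[0,1]$ and is nonincreasing in $m$. Define
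\[
\Gamma(k,s):=\lim_{m\to\infty}\Gamma(k,s,m)\qquad\text{and}\qquad\Gamma:=\sup_k\ \limsup_{s\to\infty}\Gamma(k,s).
\]
Part (1) of Theorem \ref{thm:fiber} bounds a bias in terms of the probability of small rank. Theorem \ref{thm:manyforms} yields an inequality in the opposite direction.

\begin{corollary}\label{cor:lowrank}
For all $k$, $s$, $h$ and $\eps>0$ there is an integer $m$ such that
\[
\Pr[\rank Q_s\le h]\le\Gamma(k+p,s)+\eps
\]
for every process of length $s$ whose initial triple has defect at most $k$ and a free set of size at least $m$.
\end{corollary}

\begin{proof}
Choose $L$ and $m_0$ such that $q^{-L}\le\eps/2$ and $\Gamma(k+p,s,m_0)\le\Gamma(k+p,s)+\eps/2$. Put
\[
d:=2m_0+2L(k+p),\qquad M:=q^{sd+\binom s2},\qquad H:=hM+2m_0.
\]
Let $m\ge m_0$ be as in Theorem \ref{thm:manyforms} for $k$, $L$ and $H$. Let $(B,\varphi,V)$ be the initial triple, let $f_1,\dots,f_L$ be given by that theorem, and let $P_0$ be a free set of size $m_0$.

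We use two subspaces of $V$. The first, $W$, is spanned by the vectors $e_l$ and $b_l$ with $l\in P_0$ and by the vectors occurring in $f_1,\dots,f_L$. Its dimension is at most $d$. The second, $V^\circ$, consists of the vectors of $V$ that vanish on $P_0$. Its codimension in $V$ is at most $m_0$. Hence every nontrivial combination of the $Q^{f_i}$ has rank greater than $hM$ on $V^\circ$.

For each new column, condition on the class modulo $W$ of its part indexed by $N$. It suffices to prove the inequality under this conditioning. The matrix $B_s$ is now distributed as in a process whose initial matrix is $B$ and whose initial subspace is $W$. In particular it has at most $M$ possible values. For each of them let $Q_s^\circ$ be the restriction of the original form $Q_s$ to $V^\circ$, so that
\[
Q_s^\circ(v)=T_{B_s}(\varphi\,x(v)y(v)),\qquad v\in V^\circ.
\]
Let $\mathcal L$ be the span of those possible forms $Q_s^\circ$ that have rank at most $h$. Every member of $\mathcal L$ has rank at most $hM$. Therefore the restrictions of $Q^{f_1},\dots,Q^{f_L}$ to $V^\circ$ are linearly independent modulo $\mathcal L$.

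Let $\psi$ be uniformly distributed, independently of $B_s$, among the linear functionals on the space of quadratic forms on $V^\circ$ that vanish on $\mathcal L$. By orthogonality of characters,
\begin{equation}\label{eq:orth}
\Pr[\rank Q_s\le h]\le\Pr[Q_s^\circ\in\mathcal L]=\EE_\psi\,\EE_{B_s}\,\chi(\psi(Q_s^\circ)).
\end{equation}
A quadratic form is determined by its values, so each $\psi$ can be written as $\psi(C)=\sum_\nu\alpha_\nu C(u_\nu)$ with $\alpha_\nu\in\Fq$ and $u_\nu\in V^\circ$. Put
\[
\varphi_\psi:=\varphi\sum_\nu\alpha_\nu\,x(u_\nu)y(u_\nu).
\]
Then $\varphi_\psi^*=\varphi_\psi$, and
\[
\psi(Q_s^\circ)=T_{B_s}(\varphi_\psi),\qquad\psi(Q^{f_i}|_{V^\circ})=T_B(\varphi_\psi f_i).
\]
The set $P_0$ is free for the triple $(B,\varphi_\psi,W)$, because the $u_\nu$ vanish on $P_0$. The $f_i$ are $W$-products. Hence this triple has defect at most $k+p$ unless $\psi$ vanishes on all the forms $Q^{f_i}|_{V^\circ}$, which happens with probability $q^{-L}$. For every other $\psi$, the inner expectation in \eqref{eq:orth} has absolute value at most $\Gamma(k+p,s,m_0)$. The right-hand side of \eqref{eq:orth} is thus at most $\Gamma(k+p,s,m_0)+q^{-L}$, and the corollary follows.
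\end{proof}

In a process of nearly maximal bias, the two opposite inequalities leave almost no room for forms of small nonzero rank. The recursion then shows that the zero form is rare as well.

\begin{theorem}\label{thm:gamma}
We have $\Gamma=0$.
\end{theorem}

\begin{proof}
Fix an integer $u\ge1$ and $\eps>0$. Choose $k$ with $\limsup_s\Gamma(k,s)>\Gamma-\eps$, and $h$ with $q^{-h/2}\le\eps$. Next choose $s>u$ such that
\[
\Gamma(k,s+1)>\Gamma-\eps,\qquad\vartheta^s\omega(k)\le\eps,\qquad\Gamma(k+p,t)\le\Gamma+\frac\eps2\ \text{ for all }t\ge s-u.
\]
Finally, let $m\ge1$ be so large that Corollary \ref{cor:lowrank} applies, with error $\eps/2$, to all lengths $t$ with $s-u\le t\le s$. There is a process of length $s+1$ and bias greater than $\Gamma-\eps$ whose initial triple has defect at most $k$ and a free set of size at least $m$. For this process put
\[
z_t:=\Pr[Q_t=0],\qquad\rho_t:=\Pr[1\le\rank Q_t\le h],\qquad\sigma_t:=z_t+\tfrac23\rho_t.
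\]
Applying Corollary \ref{cor:lowrank} to the first $t$ borderings, we get
\begin{equation}\label{eq:upper}
z_t+\rho_t\le\Gamma+\eps\qquad(s-u\le t\le s).
\end{equation}
Since $q^{-1/2}\le2/3$, parts (1) and (2) of Theorem \ref{thm:fiber} give
\begin{equation}\label{eq:lower}
\sigma_s\ge\Gamma-2\eps\qquad\text{and}\qquad\sigma_{t-1}\ge z_t-\eps\quad(1\le t\le s).
\end{equation}

Suppose that $s-u\le t\le s$ and that $\sigma_t\ge\Gamma-\delta$ for some $\delta\ge2\eps$. Comparison with \eqref{eq:upper} shows that $\rho_t\le3(\delta+\eps)\le5\delta$. It follows that $z_t\ge\Gamma-3\delta-2\eps$, and then \eqref{eq:lower} gives $\sigma_{t-1}\ge\Gamma-5\delta$. Starting from $t=s$ and $\delta=2\eps$ and working downwards, we obtain
\[
z_s\ge\Gamma-8\eps\qquad\text{and}\qquad\rho_{s-i}\le2\cdot5^{i+1}\eps\quad(0\le i\le u).
\]
By \eqref{eq:Qzero} we have $z_s\le\EE\,\omega(\kappa_s)$ and $\eta_t=\Pr[Q_t\ne0,\ Q_{t+1}=0]$. Part (2) of Theorem \ref{thm:fiber} gives $\eta_t\le\rho_t+\eps$. We use this for the last $u$ terms in Corollary \ref{cor:recursion}, and the bound $\eta_t\le1$ for the earlier ones. The result is
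\[
\Gamma-8\eps\le z_s\le\eps+u\,(2\cdot5^{u+1}+1)\,\eps+60\,\vartheta^u.
\]
Letting first $\eps\to0$ and then $u\to\infty$ proves the theorem.
\end{proof}

We can now prove the result announced in the introduction.

\begin{theorem}\label{thm:main}
Let $q$ be odd. Let $A_n$ be a random symmetric $n\times n$ matrix over $\Fq$ with a prescribed diagonal and with independent uniform entries above the diagonal. Fix finite sets of positive integers $I_1,J_1,\dots,I_d,J_d$ such that $|I_i|=|J_i|$ and the unordered pairs $\{I_i,J_i\}$ are distinct. Then, as $n\to\infty$, the distribution of
\[
\bigl(\per A_n^{I_1,J_1},\dots,\per A_n^{I_d,J_d}\bigr)
\]
tends to the uniform distribution on $\Fq^d$, uniformly in the choice of the diagonal. In particular,
\[
\lim_{n\to\infty}\Pr[\per A_n=\alpha]=\frac1q\qquad\text{for every }\alpha\in\Fq.
\]
The same statements hold if $A_n$ is uniform among all symmetric $n\times n$ matrices.
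\end{theorem}

\begin{proof}
Let $N_0=\{1,\dots,n_0\}$ contain all the sets $I_i$ and $J_i$. For a nonzero vector $(\alpha_1,\dots,\alpha_d)\in\Fq^d$ put
\[
\varphi:=\frac12\sum_{i=1}^d\alpha_i\,(x_{I_i}y_{J_i}+x_{J_i}y_{I_i})\in R_{N_0}.
\]
Then $\varphi\ne0$, $\varphi^*=\varphi$ and $T_{A_n}(\varphi)=\sum_i\alpha_i\per A_n^{I_i,J_i}$. By Fourier inversion, it suffices to show that $\EE\,\chi(T_{A_n}(\varphi))\to0$ uniformly in the diagonal.

Let $x_Iy_J$ be a monomial of least degree occurring in $\varphi$. Then $\varphi\,x_{N_0\setminus I}\,y_{N_0\setminus J}$ is a nonzero multiple of $x_{N_0}y_{N_0}$. So whatever the leading $n_0\times n_0$ block $B$ of $A_n$ may be, the triple $(B,\varphi,\Fq^{N_0})$ has defect at most $n_0$. Given $B$, the matrix $A_n$ arises from this triple by a process of length $n-n_0$.

Fix $k\ge2$ and $s\ge1$, and consider the triple reached when the matrix has size $n-s$. By Corollary \ref{cor:recursion} and Markov's inequality, its defect exceeds $k$ with probability at most $(\omega(n_0)+60)/\omega(k)$. Its subspace is all of $\Fq^{n-s}$, so the set $\{n_0+1,\dots,n-s\}$ is free. Conditioning on this triple, we find
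\[
\bigl|\EE\,\chi(T_{A_n}(\varphi))\bigr|\le\frac{\omega(n_0)+60}{\omega(k)}+\Gamma(k,s,n-s-n_0).
\]
The right-hand side does not depend on the diagonal. By Theorem \ref{thm:gamma}, it tends to zero when $n$, $s$ and $k$ tend to infinity in this order. The statement on $\per A_n$ is the case $d=1$, $I_1=J_1=\emptyset$. The last assertion follows by averaging over the diagonal.
\end{proof}

\begin{remark}
In terms of weights, the word obtained by evaluating the permanent on all symmetric $n\times n$ matrices has relative Hamming weight tending to $1-1/q$. The hypothesis that $q$ is odd cannot be dropped. For even $q$ the permanent is the determinant, and the limit is the smaller number $\prod_{i\ge1}(1-q^{1-2i})$ from \cite{MacW}. For the determinant in odd characteristic, the form corresponding to $U$ is alternating in $v$ and $v'$. The two products in the second sum of \eqref{eq:U} then have opposite signs, and relation \eqref{eq:diag} is lost.

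Our proof uses the uniform distribution of the off-diagonal entries when it conditions on cosets of $W$, and it uses the symmetry of the cofactor matrix after every bordering. We make no claim about other distributions of the entries or about skew-symmetric matrices.
\end{remark}

The \emph{permanental rank} of a matrix is the largest size of a square submatrix with nonzero permanent. The ordinary corank of a uniformly random symmetric matrix takes each nonnegative integer value with positive limiting probability. For the permanental rank only two values survive.

\begin{theorem}
Let $A_n$ be as in Theorem \ref{thm:main}. Its permanental rank is $n$ with probability tending to $1-1/q$, and $n-1$ with probability tending to $1/q$. Moreover, for every fixed $h$, the matrix $\bigl(\per A_n^{\{i\},\{j\}}\bigr)_{i,j}$ of permanental cofactors has rank greater than $h$ with probability tending to $1$.
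\end{theorem}

\begin{proof}
Fix $d$. By Theorem \ref{thm:main}, the leading $d\times d$ block of the cofactor matrix is asymptotically uniform among the $q^{d(d+1)/2}$ symmetric matrices of that size. At most $q^{2hd}$ of these have rank at most $h$. Letting $d\to\infty$ proves the second statement. Its case $h=0$ shows that the permanental rank is at least $n-1$ with probability tending to $1$. The permanental rank is $n$ exactly when $\per A_n\ne0$, so the first statement follows from Theorem \ref{thm:main}.
\end{proof}

\end{document}
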